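\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\ \hfill\mbox{$\Box$}\vspace{\baselineskip}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent {\bf Proof:}}{{\qed}}

\newcommand{\iv}{{\cal I}}
\newcommand{\Eul}{{\cal E}}
\newcommand{\Gr}{{\cal C}}
\newcommand{\1}{\hat{1}}
\newcommand{\0}{\hat{0}}
\newcommand{\pid}[1]{\langle #1\rangle}

\begin{document}

\title{The cone of flag vectors of Eulerian and $k$-Eulerian
partially ordered sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The closed cone of flag vectors of $k$-Eulerian posets is shown to be a
rational polyhedral cone in every rank, and a finite set of generators is
constructed. Up to a scaling of the coordinates, the cone does not depend
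on $k$. This proves the conjecture of Bayer and Hetyei that the doubles of
half-Eulerian posets generate the whole Eulerian cone. The cone is cut out by
the generalized Dehn-Sommerville equations and the inequalities for $2k$-thick
posets if and only if the rank is at most~8. An explicit additional inequality
is given in rank~9.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Le c\^one ferm\'e des vecteurs drapeau des ensembles ordonn\'es
$k$-eul\'eriens est poly\'edral et rationnel en tout rang, et nous en
construisons des g\'en\'erateurs. \`A un changement d'\'echelle pr\`es, il ne
d\'epend pas de $k$, ce qui d\'emontre une conjecture de Bayer et Hetyei. Les
\'equations de Dehn-Sommerville et les in\'egalit\'es des ensembles
$2k$-\'epais suffisent \`a le d\'ecrire si et seulement si le rang ne
d\'epasse pas~8. Une in\'egalit\'e suppl\'ementaire est donn\'ee en rang~9.
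\end{abstract}

\section{Introduction}

This paper is about the linear inequalities satisfied by the numbers of chains
in Eulerian partially ordered sets (posets) and in their $k$-analogues.

All posets are finite. A poset is {\em graded} if it has a least element $\0$,
a greatest element $\1$, and all its maximal chains have the same length,
called its {\em rank}. Let $P$ be graded of rank $n+1$, and let
$S\subseteq[1,n]=\{1,\ldots,n\}$. An {\em $S$-chain} is a chain whose set of
ranks is $S$. The numbers $f_S(P)$ of $S$-chains form the {\em flag vector}
$f(P)\in{\bf R}^{2^n}$. We write sets of small integers as strings of digits,
so that $f_{136}$ means $f_{\{1,3,6\}}$. The poset is {\em Eulerian} if the
M\"obius function of each interval of rank $m$ is $(-1)^m$, and it is
{\em $r$-thick} if no nonempty open interval has fewer than $r$ elements.

The linear equations on flag vectors of Eulerian posets are the generalized
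Dehn-Sommerville equations of Bayer and Billera \cite{BB}. Billera and Liu
\cite{BL} asked for the linear inequalities, that is, for the closed convex
cone generated by these vectors. For the class of all graded posets the cone
was found by Billera and Hetyei \cite{BiH}. Bayer and Hetyei \cite{BH1}
determined the Eulerian cone through rank~7, and conjectured that in every
rank it is generated by the doubles of half-Eulerian posets.
In \cite{BH2} they proved that the cone of $r$-thick posets is, up to scaling,
independent of $r$, and introduced $k$-Eulerian posets, of which half-Eulerian
and Eulerian posets are the cases $k=1/2$ and $k=1$. They left open whether,
beyond rank~7, the $k$-Eulerian cone is the intersection of the $2k$-thick cone
with the Dehn-Sommerville subspace. Related results are the determination of
the $cd$-coefficients that are nonnegative on all Eulerian posets \cite{signs}
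and Karu's nonnegativity theorem for the smaller class of Gorenstein* posets
\cite{Karu}; see the survey \cite{survey}. As far as we know, the Eulerian cone
had not been shown to be polyhedral in any rank above~7.

The first part of the paper proves the Eulerian counterpart of the theorem on
$r$-thick posets. In every rank the $k$-Eulerian cone is, up to scaling,
independent of $k$, and it is generated by a finite, recursively constructed
list of integer vectors (Theorem~\ref{main}). In particular the conjecture
of \cite{BH1} is true.

The second part answers the question of \cite{BH2} for all ranks and all $k$.
The intersection describes the cone in rank~8, and it is too large in every
rank from~9 on (Theorem~\ref{threshold}).

\part{The cone in arbitrary rank}

\section{Flag vectors of $k$-Eulerian posets}
\label{S_diagrams}

We begin with what is needed from \cite{BH2}. The {\em $k$-M\"obius function}
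of a graded poset $P$ of rank $n+1$ is
\[ \mu_k(P)=\sum_{S\subseteq[1,n]}(-1)^{|S|+1}k^{-|S|}f_S(P). \]
By Philip Hall's theorem, $\mu_1$ is the usual M\"obius function $\mu$. The
poset is {\em $k$-Eulerian} if $\mu_k=(-1)^m$ on each of its intervals of rank
$m\ge1$. Such posets exist in rank at least 2 exactly when $2k$ is a positive
integer, which we assume throughout. The poset $D^rP$ has $r$ copies of each
element of $P\setminus\{\0,\1\}$, a copy of $x$ being less than a copy of $y$
exactly when $x<y$. Thus $f(D^rP)=\alpha_r f(P)$, where $\alpha_r$ is the
linear map that multiplies the coordinate $f_S$ by $r^{|S|}$.

\begin{theorem}[Bayer and Hetyei {\cite[Sections 4 and 5]{BH2}}]
\label{known}
\mbox{}
\begin{enumerate}
\item A graded poset is $k$-Eulerian if and only if $\mu_{2k}$ vanishes on all
its intervals of positive even rank. In particular, it is half-Eulerian if and
only if $\mu$ vanishes on these intervals.
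\item Every $k$-Eulerian poset is $2k$-thick.
\item If $P$ is half-Eulerian, then $D^{2k}P$ is $k$-Eulerian.
\end{enumerate}
\end{theorem}

Write $\Eul_{k,n+1}$ for the closed convex cone generated by the flag vectors
of $k$-Eulerian posets of rank $n+1$. We study it through objects that, unlike
posets, allow vertices to be split and merged.

\begin{definition}{\em
A {\em diagram} $\Gamma$ of rank $n+1$ is a finite directed graph, with
parallel edges allowed, together with a set of {\em marked} directed paths,
subject to two conditions. Each vertex has a {\em level} in $[0,n+1]$, and each
edge raises the level by one. All paths of length 0 or 1 are marked, and every
subpath of a marked path is marked.}
\end{definition}

Let $\gamma$ be a path from level $i$ to level $j>i$, and let
$S\subseteq[i+1,j-1]$. Cut $\gamma$ at the levels in $S$, and put
$\chi_S(\gamma)=1$ if all the pieces are marked and $\chi_S(\gamma)=0$
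otherwise. Define
\[ \mu(\gamma)=\sum_{S\subseteq[i+1,j-1]}(-1)^{|S|+1}\chi_S(\gamma). \]
A path from level $0$ to level $n+1$ is {\em full}. The {\em flag vector} of
$\Gamma$ is given by $f_S(\Gamma)=\sum_{\gamma\ {\rm full}}\chi_S(\gamma)$.

\begin{definition}{\em
A diagram is {\em Eulerian} if
\begin{equation}
\label{euler}
\sum_{\gamma\ \text{from $u$ to $v$}}\mu(\gamma)=0
\end{equation}
whenever the level of $v$ exceeds the level of $u$ by a positive even number.}
\end{definition}

A marked path of length at least 2 has $\mu(\gamma)=0$. An unmarked path of
length 2 has $\mu(\gamma)=1$. So in an Eulerian diagram all paths of length 2
are marked.

The marking in the next proof comes from the chain partition of \cite{BiH}, in
the $r$-thick form given in \cite[Section 3]{BH2}.

\begin{proposition}
\label{todiagram}
For each $k$-Eulerian poset $P$ of rank $n+1$ there is an Eulerian diagram
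$\Gamma$ with $\alpha_{2k}f(\Gamma)=(2k)^nf(P)$.
\end{proposition}

\begin{proof}
Put $r=2k$, and order the elements of each rank of $P$ linearly. Since $P$ is
$r$-thick, each interval of rank at least 2 has at least $r$ atoms. Let
$\Gamma$ be the Hasse diagram of $P$. Mark the saturated chain $p_i<\cdots<p_j$
if, for all $t$ with $i<t<j$, the element $p_t$ is among the first $r$ atoms of
$[p_{t-1},p_j]$. In that case $p_t$ is also among the first $r$ atoms of
$[p_{t-1},p_{j'}]$ for $t<j'\le j$, so subpaths of marked paths are marked.

Choosing the elements from the bottom up, we see that an interval $[x,y]$ of
rank $m\ge1$ has exactly $r^{m-1}$ marked maximal chains. Hence each $S$-chain
between $x$ and $y$ lies in exactly $r^{m-1-|S|}$ maximal chains of $[x,y]$
with $\chi_S=1$. For $[x,y]=P$ this gives $f_S(\Gamma)=r^{n-|S|}f_S(P)$. In
general it shows that the sum of $\mu(\gamma)$ over the paths from $x$ to $y$
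is $r^{m-1}\mu_r([x,y])$, which is zero for even $m$ by Theorem~\ref{known}.
\end{proof}

\section{Half-Eulerian posets from diagrams}

We now prove a converse: the flag vector of any Eulerian diagram lies in
$\Eul_{1/2,n+1}$. The diagram is first unfolded into posets whose M\"obius
function is relatively small on intervals of even rank. The remaining errors
are then removed one interval at a time.

A {\em $\Gamma$-poset} is a poset in which each element $x$ has a {\em type}
$\tau(x)$, which is a vertex of $\Gamma$, and each cover relation $x<y$ has a
type, which is an edge from $\tau(x)$ to $\tau(y)$. The type $\tau(C)$ of a
saturated chain $C$ is then a path, and every interval is graded. Isomorphisms
of $\Gamma$-posets are required to preserve types. Write $\pid{x}$ for the
principal ideal $\{z:z\le x\}$.

\begin{lemma}
\label{unfold}
Let $\Gamma$ be a diagram of rank $n+1$ and $M$ a positive integer. There are
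positive integers $d_1,\ldots,d_{n+1}$ and, for each vertex $v$, a
$\Gamma$-poset $B_v$ with a greatest element $t_v$ of type $v$, such that the
following hold.
\begin{enumerate}
\item For every $x\in B_v$, the ideal $\pid{x}$ is isomorphic to $B_{\tau(x)}$.
\item If $v$ has level $j$, each path from level $i$ to $v$ is the type of
exactly $d_{i+1}\cdots d_j$ saturated chains ending at $t_v$.
\item For every $x\in B_v$, one of two cases occurs:
\begin{enumerate}
\item $[x,t_v]$ has just one maximal chain, and its type is marked;
\item no maximal chain of $[x,t_v]$ has marked type, and there is an $m\ge M$
such that each unmarked path from $\tau(x)$ to $v$ is the type of exactly $m$
maximal chains of $[x,t_v]$.
\end{enumerate}
\end{enumerate}
\end{lemma}

The proof makes elements of equal type interchangeable by replacing each
element with all labeled copies of its principal ideal. This device is adapted
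from the constructions that extend partial automorphisms of structures with
unary functions \cite{EHN}; no result from that theory is needed.

\vspace{6pt}

\begin{proof}
For $v$ of level 0 let $B_v$ be a single point. Suppose the construction is
complete below level $j$, and let $v$ have level $j$. For each edge $e$ into
$v$, take a copy $A^e$ of $B_u$, where $u$ is the initial vertex of $e$, and
call its greatest element $t^e$. Let $A$ be the disjoint union of the $A^e$.

Call $x\in A^e$ {\em shared} if the path $\tau(C)e$ is unmarked for some
maximal chain $C$ of $[x,t^e]$. By property 3 it is then unmarked for every
such $C$. The shared elements form an order ideal $Z$ of $A$, and no $t^e$ is
shared. Choose $N\ge|Z|$, the same for all $v$ of level $j$, and regard $Z$ as
a subset of $[1,N]$.

For $z\in Z$ and a permutation $\pi$ of $[1,N]$, let $\pi\pid{z}$ be the
$\Gamma$-poset obtained from $\pid{z}$ by renaming each element $z'$ as
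$\pi(z')$. Let $K$ be the set of all these $\Gamma$-posets, with
$\kappa\le\kappa'$ when $\kappa$ is a principal ideal of $\kappa'$. The
elements of $K$ below $\kappa'$ correspond to the elements of $\kappa'$, so
$K$ inherits types and is a $\Gamma$-poset. For each $\pi$, the map
$z\mapsto\pi\pid{z}$ is an isomorphism from $Z$ onto an order ideal of $K$.

For each $\pi$, attach $M$ copies of $A$ to $K$, identifying $z\in Z$ with
$\pi\pid{z}$ and keeping the unshared elements of different copies distinct.
The identifications are along order ideals, so each copy of $A$ is an order
ideal of the resulting poset, and these copies cover it. Adjoin a greatest
element $t_v$, and give type $e$ to the cover relation between each copy of
$t^e$ and $t_v$. This defines $B_v$. Properties 1 and 2 follow by induction,
with $d_j=M\cdot N!$.

Each saturated chain of positive length ending at $t_v$ passes through exactly
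one copy of one $t^e$, and below $t_v$ it lies in the corresponding copy of
$A$. An unshared element $x$ belongs to just one copy of one $A^e$. The chains
from $x$ to $t_v$ then have marked types, and there is only one of them by
property 3 for $A^e$. So $x$ is in case (a), as is $t_v$.

It remains to consider $\kappa\in K$. Let $u$ be its type and $i$ the level of
$u$. For every $z\in Z$ of type $u$, both $\pid{z}$ and $\kappa$ are isomorphic
to $B_u$. The number of $\pi$ with $\pi\pid{z}=\kappa$ is therefore
\[ a=|{\rm Aut}(B_u)|\cdot(N-|B_u|)!, \]
which is independent of $z$. Let $\gamma e$ be a path from $u$ to $v$ with last
edge $e$. In $A^e$ there are $d_{i+1}\cdots d_{j-1}$ saturated chains of type
$\gamma$ ending at $t^e$. If $\gamma e$ is marked, none of them starts in $Z$,
and if it is unmarked, all of them do. So the number of chains of type
$\gamma e$ from $\kappa$ to $t_v$ is $0$ in the first case and
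$Ma\,d_{i+1}\cdots d_{j-1}$ in the second. This is case (b).
\end{proof}

The next lemma changes one value of the M\"obius function and leaves the others
alone. Let $[x,y]$ be an interval of rank $m\ge2$ in a graded poset $P$, and
let $R$ be a graded poset of rank $m$. To {\em insert} $R$ at $[x,y]$, identify
the least and greatest elements of $R$ with $x$ and $y$, and take the order
generated by those of $P$ and $R$. The result $P'$ is graded, it contains $P$
and $R$ as induced subposets, and its Hasse diagram is the union of theirs.

\begin{lemma}
\label{insert}
In this situation $\mu_{P'}(x,y)=\mu_P(x,y)+\mu(R)+1$. For any other pair
$u<v$, the value $\mu_{P'}(u,v)$ is $\mu_P(u,v)$ if $u,v\in P$, is $\mu_R(u,v)$
if $u,v\in R$, and is zero otherwise.
\end{lemma}

\begin{proof}
Call the elements of $R\setminus\{x,y\}$ new. By Hall's theorem, $\mu(u,v)$ is
the sum of $(-1)^{{\rm length}(C)}$ over the chains $C$ from $u$ to $v$. Let
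$u,v\in P$, and consider the chains that contain a new element. These exist
only if $u\le x$ and $y\le v$, and all their elements are comparable with $x$
and with $y$. If $u<x$, adding or removing $x$ cancels them in pairs. If $y<v$,
use $y$ instead. If $(u,v)=(x,y)$, they contribute $\mu(R)+1$.

Now let $v$ be new. If $u\in R$, then $[u,v]$ is an interval of $R$. Otherwise
$u<x<v$ and $x$ is comparable with all of $[u,v]$, so $\mu_{P'}(u,v)=0$. The
case where $u$ is new is dual.
\end{proof}

Inserting a chain raises $\mu(x,y)$ by one. To lower it we use one of the
posets constructed in \cite{BiH,BH1}. For even $m\ge4$, let $R_m$ have atoms
$a_1,a_2$, six elements $c_{ij}$ of rank 2, and three disjoint chains
$b_{j,3}<\cdots<b_{j,m-1}$ occupying the ranks $3$ through $m-1$. The order is
generated by these chains and $a_i<c_{ij}<b_{j,3}$, for $i\in[1,2]$ and
$j\in[1,3]$, with $\0$ and $\1$ adjoined. This poset has six maximal chains.
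The value of $\mu(\0,z)$ is $-1$ in rank 1, is $1$ in rank 3, and is $0$ in the
other ranks between $1$ and $m-1$. Hence $\mu(R_m)=-(1-2+3)=-2$, and inserting
$R_m$ lowers $\mu(x,y)$ by one. Each proper interval of $R_m$ of positive even
rank has a single coatom, so its M\"obius function is zero.

Write $c(x,y)$ for the number of maximal chains of $[x,y]$, and
$c(P)=c(\0,\1)$.

\begin{lemma}
\label{repair}
Let $0\le\varepsilon\le1/6$, and let $P$ be a graded poset of rank $n+1$ whose
intervals of rank $2$ are chains. Suppose $|\mu(x,y)|\le\varepsilon\,c(x,y)$
for every interval of positive even rank. Then there is a half-Eulerian poset
$P'$ of rank $n+1$ such that, for all $S$,
\[ 0\le f_S(P')-f_S(P)\le 6\cdot4^{n+1}\varepsilon\,c(P). \]
\end{lemma}

\begin{proof}
At each interval $[x,y]$ of $P$ of even rank $m\ge4$, insert $|\mu_P(x,y)|$
posets: chains if $\mu_P(x,y)<0$, and copies of $R_m$ if $\mu_P(x,y)>0$. By
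Lemma~\ref{insert}, applied to one insertion at a time, the M\"obius function
of the resulting poset $P'$ vanishes on all intervals of positive even rank.
So $P'$ is half-Eulerian.

A maximal chain of $P'$ not contained in $P$ crosses inserted posets between
the ranks $i$ and $j$, for $(i,j)$ in some nonempty set $W$ of nonoverlapping
pairs. There are at most $4^{n+1}$ such sets, since $W$ is determined by its
set of lower ends and its set of upper ends. The number of ways to go from $x$
to $y$ through a poset inserted at $[x,y]$ is at most $6\varepsilon$ times the
number of ways to do so in $P$. Thus at most
$(6\varepsilon)^{|W|}c(P)\le6\varepsilon\,c(P)$ chains belong to each $W$.
Finally, distinct $S$-chains of $P'$ not contained in $P$ extend to distinct
maximal chains not contained in $P$.
\end{proof}

\begin{theorem}
\label{realize}
The flag vector of every Eulerian diagram $\Gamma$ of rank $n+1$ lies in
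$\Eul_{1/2,n+1}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{unfold} with $M\ge6\cdot2^n$. By property 1, the alternative
in property 3 holds for every interval $[x,y]$ of every $B_v$. Let $S$ be a set
of levels strictly between those of $x$ and $y$, and let $f_S(x,y)$ count the
chains between $x$ and $y$ with these levels. Cut each maximal chain $C$ of
$[x,y]$ at the levels in $S$, and give it the weight $\prod1/c(x',y')$, where
$(x',y')$ runs over the pairs of endpoints of its pieces. These weights add up
to $f_S(x,y)$. The weight is $1$ if $\chi_S(\tau(C))=1$, and at most $1/M$
otherwise. Therefore
\begin{equation}
\label{approx}
0\le f_S(x,y)-\sum_C\chi_S(\tau(C))\le\frac{c(x,y)}{M}.
\end{equation}

Suppose $[x,y]$ has positive even rank. Then $\sum_C\mu(\tau(C))=0$. In case
(a) this holds because $\mu$ vanishes on marked paths of length at least 2. In
case (b), for the same reason, the sum is $m$ times the left side of
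(\ref{euler}). Taking the alternating sum of (\ref{approx}) over $S$ now gives
$|\mu(x,y)|\le2^nc(x,y)/M$. Moreover, intervals of rank 2 are chains, because
all paths of length 2 are marked.

Let $P$ run over the intervals $[x,t_v]\subseteq B_v$ with $v$ of level $n+1$
and $x$ of level $0$. Put $d=d_1\cdots d_{n+1}$, and let $F$ be the number of
full paths of $\Gamma$. Each full path is the type of exactly $d$ maximal
chains of these posets taken together. Hence $\sum_Pc(P)=dF$, and by
(\ref{approx}) the sum $\sum_Pf_S(P)$ differs from $d\,f_S(\Gamma)$ by at most
$dF/M$. Replace each $P$ by the half-Eulerian poset $P'$ of Lemma~\ref{repair},
with $\varepsilon=2^n/M$. Then
\[ \left|\frac1d\sum_Pf_S(P')-f_S(\Gamma)\right|
   \le\frac{(1+6\cdot4^{n+1}\cdot2^n)F}{M}, \]
and the right side tends to zero as $M$ grows.
\end{proof}

\section{Generators of the cone}

In each rank a single diagram accounts for all the others. We construct
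Eulerian diagrams $U_0,U_1,U_2,\ldots$, where $U_j$ has rank $j$ and is
obtained by adding a level to $U_{j-1}$. The diagram $U_0$ is one vertex.

Given $U_{j-1}$, a {\em pattern} is a pair $(u,\Phi)$ of the following kind:
$u$ is a vertex of level $j-1$, and $\Phi$ is a set of marked paths ending at
$u$ that contains the path of length zero and is closed under deleting first
edges. A new edge $e$ leaving $u$ {\em has pattern} $(u,\Phi)$ if $\gamma e$ is
marked exactly for $\gamma\in\Phi$. The patterns are precisely the ways to
extend the marking over a new edge, and there are finitely many.

A new vertex $v$ of level $j$ is thus described by a vector of nonnegative
integers, which gives the number of edges of each pattern entering $v$. Since
$\mu(\gamma e)$ depends only on $\gamma$ and the pattern of $e$, the conditions
(\ref{euler}) for paths ending at $v$ are homogeneous linear equations on this
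vector, with integer coefficients. By Gordan's lemma their nonnegative integer
solutions form a finitely generated monoid. Let $H_j$ be its minimal generating
set (its Hilbert basis). Form $U_j$ by adding one vertex for each $h\in H_j$,
with the entering edges and patterns that $h$ prescribes.

For $h\in H_{n+1}$, let $U(h)$ be the Eulerian diagram obtained from $U_{n+1}$
by deleting the vertices of level $n+1$ other than $h$.

\begin{proposition}
\label{finite}
The flag vector of every Eulerian diagram of rank $n+1$ is a nonnegative
integer combination of the vectors $f(U(h))$, $h\in H_{n+1}$.
\end{proposition}

\begin{proof}
We modify the diagram $\Gamma$ one level at a time, keeping it Eulerian and
keeping its flag vector. First identify all vertices of level 0, leaving their
edges distinct. This only adds some of the equations (\ref{euler}) together.
Suppose now that $\Gamma$ agrees with $U_{j-1}$, including the marking, below
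level $j$.

{\em Splitting.} The edges entering a vertex $v$ of level $j$ can be
partitioned into groups, each described by an element of $H_j$. Replace $v$ by
one vertex for each group, and give each of these its own copy of every edge
leaving $v$. Mark a path if its image in the old diagram is marked. Paths
between two vertices not of level $j$ correspond bijectively to the old ones,
and so do full paths. Paths starting at a new vertex correspond to paths
starting at $v$. For paths ending at a new vertex, (\ref{euler}) holds by the
definition of $H_j$. So the diagram is still Eulerian, with the same flag
vector. Do this for every $v$ of level $j$. If $j=n+1$, grouping the full paths
by their last vertex finishes the proof.

{\em Merging.} If $j\le n$, then for each $h\in H_j$ replace all vertices
described by $h$ (possibly none) with the single vertex $h$ of $U_j$. Identify
the edges entering each of them with the edges entering $h$, by a bijection
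that preserves patterns, and keep all the outgoing edges distinct. A path that
contains an edge leaving level $j$ has a unique lift to the previous diagram,
because that edge determines which vertex of level $j$ was used. Mark such a
path if its lift is marked. Paths ending at level $j$ are marked as in $U_j$;
this agrees with every lift, since patterns were preserved. The other paths
are unchanged. Thus subpaths of marked paths are again marked. Paths between
vertices not of level $j$, in particular full paths, correspond bijectively to
the previous ones. An equation (\ref{euler}) for paths starting at $h$ is a sum
of previous equations, and one for paths ending at $h$ holds in $U_j$. The
diagram is now Eulerian, has the original flag vector, and agrees with $U_j$
through level $j$.
\end{proof}

\begin{theorem}
\label{main}
For all positive integers $n$ and $2k$, the cone $\Eul_{k,n+1}$ is generated by
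the finitely many integer vectors
\[ \alpha_{2k}f(U(h)),\qquad h\in H_{n+1}. \]
In particular, it is a rational polyhedral cone, and
$\Eul_{k,n+1}=\alpha_{2k}(\Eul_{1/2,n+1})$.
\end{theorem}

\begin{proof}
Let ${\cal U}$ be the cone generated by the vectors $f(U(h))$. It is finitely
generated, hence closed. We have
\[ \Eul_{k,n+1}\subseteq\alpha_{2k}({\cal U})
   \subseteq\alpha_{2k}(\Eul_{1/2,n+1})\subseteq\Eul_{k,n+1}. \]
The first inclusion follows from Propositions~\ref{todiagram}
and~\ref{finite}, the second from Theorem~\ref{realize}, and the third from
part 3 of Theorem~\ref{known}.
\end{proof}

The case $k=1$ gives the conjecture stated at the end of
\cite[Section 2]{BH1}.

\begin{corollary}
In every rank, the closed cone of flag vectors of Eulerian posets equals the
closed cone of flag vectors of the doubles $D^2P$ of half-Eulerian posets $P$.
\end{corollary}

Hilbert bases are computable, so Theorem~\ref{main} gives an algorithm that
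lists the facet inequalities of the Eulerian cone of any given rank. The set of
generators is not claimed to be minimal, and we have no closed formula for the
facets.

\part{Comparison with the cone of thick posets}

\section{Interval systems and the flag $L$-vector}
\label{S_systems}

Let $\Gr_{r,n+1}$ be the closed cone of flag vectors of $r$-thick graded posets
of rank $n+1$, and let $DS_{k,n+1}$ be the linear span of $\Eul_{k,n+1}$. As in
\cite{BH2}, ${\rm CONE}_{k,n+1}$ denotes the assertion that the inclusion
\[ \Eul_{k,n+1}\subseteq\Gr_{2k,n+1}\cap DS_{k,n+1} \]
is an equality. By \cite[Section 3]{BH2},
$\Gr_{r,n+1}=\alpha_r(\Gr_{1,n+1})$. Together with Theorem~\ref{main}, this
shows that the assertion does not depend on $k$. We work with $k=1/2$, and
first recall the known descriptions of $\Gr_{1,n+1}$ and $DS_{1/2,n+1}$.

An {\em interval system} $\iv$ is an antichain of nonempty subintervals of
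$[1,n]$. The nonempty intervals containing no member of $\iv$ form a family
$G$ closed under taking nonempty subintervals. We call such a family an
{\em ideal}; ideals and interval systems correspond bijectively. For
$T\subseteq[1,n]$, put $y_T(G)=1$ if all maximal intervals of $T$ belong to
$G$, and $y_T(G)=0$ otherwise. Given nonnegative weights $\lambda_G$ on the
ideals and a function $g$ of $G$, write $E[g]=\sum_G\lambda_Gg(G)$. The weights
{\em represent} the vector $f$ given by
\[ f_S=E[y_{[1,n]\setminus S}]. \]
The theorem of Billera and Hetyei \cite{BiH} says that $\Gr_{1,n+1}$ is the set
of vectors that have such a representation.

Define $\ell_T=\sum_{V\subseteq T}(-1)^{|T\setminus V|}y_V$, so that
$y_T=\sum_{V\subseteq T}\ell_V$. With symbols $x_T$ multiplied by the rule
$x_Tx_V=x_{T\cup V}$, inclusion-exclusion gives
\begin{equation}
\label{product}
\sum_T\ell_T(G)\,x_T=\prod_{I\in\iv}(1-x_I).
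\end{equation}
The numbers $E[\ell_T]$ form the flag $L^{1/2}$-vector of $f$. A set is
{\em even} if its maximal intervals all have even size. The generalized
Dehn-Sommerville equations, in the form of \cite[Section 5]{BH2}, say that
$f\in DS_{1/2,n+1}$ if and only if $E[\ell_T]=0$ for all $T$ that are not even.

Call two sets {\em separated} if each element of one differs by at least 2 from
each element of the other. Both $y$ and $\ell$ are multiplicative on unions of
separated sets. Hence, if $f\in DS_{1/2,n+1}$, then
\begin{equation}
\label{DS}
E[\ell_I\,y_T]=0\quad\mbox{for $I$ an interval of odd size and $T$ separated
from $I$.}
\end{equation}
Since $\ell_{\{i\}}=y_{\{i\}}-1$, every ideal of positive weight then contains
all singletons. From here on we consider only such ideals. For $I=[i,i+2]$
they satisfy
\[ \ell_I=1-y_{[i,i+1]}-y_{[i+1,i+2]}+y_I. \]
This is $1$ if neither two-element subinterval of $I$ is in $G$, it is $-1$ if
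both are in $G$ but $I$ is not, and it is $0$ otherwise.

A full path $\gamma$ in a diagram determines an ideal $G(\gamma)$. For
$j\ge i+2$, it contains $[i+1,j-1]$ when the subpath $\gamma_{ij}$ from level
$i$ to level $j$ is marked. The definitions give
\begin{equation}
\label{dictionary}
\chi_S(\gamma)=y_{[1,n]\setminus S}(G(\gamma)),\qquad
\mu(\gamma_{ij})=-\ell_{[i+1,j-1]}(G(\gamma)).
\end{equation}
So $f(\Gamma)$ is represented by letting $\lambda_G$ be the number of full
paths with ideal $G$.

\begin{lemma}
\label{monotone}
${\rm CONE}_{1/2,n+2}$ implies ${\rm CONE}_{1/2,n+1}$.
\end{lemma}

\begin{proof}
Represent $f\in\Gr_{1,n+1}\cap DS_{1/2,n+1}$ by weighted interval systems. Read
as systems on $[1,n+1]$, they represent a vector $f'\in\Gr_{1,n+2}$ with
$f'_{S\cup\{n+1\}}=f_S$. By (\ref{product}), $f'$ lies in $DS_{1/2,n+2}$, and
so by hypothesis in $\Eul_{1/2,n+2}$. The linear map
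$f'\mapsto(f'_{S\cup\{n+1\}})_{S\subseteq[1,n]}$ takes the flag vector of a
poset to the sum of $f([\0,x])$ over its coatoms $x$. It therefore maps
$\Eul_{1/2,n+2}$ into $\Eul_{1/2,n+1}$.
\end{proof}

\section{The cone in rank 8}

In this section $n=7$. The {\em left state} of an ideal is the triple
$(y_{12},y_{23},y_{123})$, and its {\em right state} is
$(y_{67},y_{56},y_{567})$. The possible states are
\[ o=(1,1,1),\quad a=(1,0,0),\quad b=(0,1,0),\quad p=(1,1,0),\quad q=(0,0,0). \]
The function $\ell_{123}$ is $1$ for left state $q$, is $-1$ for left state
$p$, and is zero otherwise. The same holds for $\ell_{567}$ and right states.
Let $\lambda(u,v)$ be the total weight of the ideals with left state $u$ and
right state $v$.

\begin{lemma}
\label{exchange}
Every $f\in\Gr_{1,8}\cap DS_{1/2,8}$ has a representation in which
$\lambda(u,p)=\lambda(u,q)$ and $\lambda(p,u)=\lambda(q,u)$ for all states $u$.
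\end{lemma}

\begin{proof}
Put $s=\lambda(q,q)-\lambda(q,p)$ and $t=\lambda(q,q)-\lambda(p,q)$.
Equation~(\ref{DS}), with $I=567$ and $T=\emptyset,12,23,123$, shows that
\begin{equation}
\label{differences}
\lambda(u,q)-\lambda(u,p)=0,\ -s,\ -s,\ s,\ s\qquad
\mbox{for $u=o,\ a,\ b,\ p,\ q$, respectively.}
\end{equation}
The mirror statement holds for $t$, so we need $s=t=0$. The representations of
$f$ form a compact set. Call one {\em optimal} if it minimizes $|s|+|t|$. By
symmetry, it suffices to rule out an optimal representation with $s\ne0$.

We alter representations as follows. Let $G$ and $H$ have positive weight, and
let $X\subseteq G\setminus H$ be such that $G\setminus X$ and $H\cup X$ are
ideals. To {\em transfer} $X$ from $G$ to $H$, move a small weight
$\varepsilon$ from $G$ to $G\setminus X$, and the same weight from $H$ to
$H\cup X$. We always take $\varepsilon$ so small that positive weights stay
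positive and $s$ keeps its sign. Call two separated intervals of size at least
2 {\em partners}. A subset of $[1,7]$ has at most two maximal intervals of size
at least 2, so each $y_T$ equals $1$, or some $y_I$, or $y_Iy_J$ for partners
$I$ and $J$. Consequently a transfer preserves $f$ if $G$ and $H$ agree on all
partners of members of $X$. The partners we need are these.
\begin{center}
\begin{tabular}{|l|l|}\hline
interval & partners\\ \hline
$12$ & $45,\ 56,\ 67,\ 456,\ 567,\ 4567$\\
$23$ & $56,\ 67,\ 567$\\
$34,\ 234$ & $67$\\
$45,\ 456$ & $12$\\
$345,\ 2345,\ 3456,\ 23456$ & none\\ \hline
\end{tabular}
\end{center}

Put $\eta=0$ if $s>0$ and $\eta=1$ if $s<0$. By (\ref{differences}) there are
ideals of positive weight with the following states.
\begin{center}
\begin{tabular}{|l|cccc|}\hline
 & $Q_0$ & $Q_1$ & $P_0$ & $P_1$\\ \hline
left & $(\eta,0,0)$ & $(1-\eta,1,0)$ & $(1-\eta,0,0)$ & $(\eta,1,0)$\\
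right & $q$ & $q$ & $p$ & $p$\\ \hline
\end{tabular}
\end{center}
Consider a transfer within the pair $Q_0,Q_1$, or within the pair $P_0,P_1$,
that moves exactly one of the intervals $12$ and $23$. It replaces the left
states $p,q$ by $a,b$, or the reverse, and keeps the right state. Such a
transfer decreases $|s|$ by $\varepsilon$ and does not change $t$.

Let $w=y_{45}+y_{456}$. We claim that in every optimal representation with
$s\ne0$, every choice of these four ideals satisfies
\begin{equation}
\label{claim}
w(Q_0)=0\quad\mbox{and}\quad w(P_1)=2.
\end{equation}
Let $(G_0,G_1)$ be $(Q_0,Q_1)$ or $(P_0,P_1)$, and suppose $w(G_1)\le w(G_0)$.
Put $X=G_1\setminus(G_0\cup\{12\})$. Since $123\notin G_1$, both
$G_1\setminus X$ and $G_0\cup X$ are ideals. The set $X$ contains $23$. Since
$G_1$ contains neither $123$ nor $567$, the right states agree, and
$w(G_1)\le w(G_0)$, we have
\[ X\subseteq\{23,\ 34,\ 234,\ 345,\ 2345,\ 3456,\ 23456\}. \]
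Transferring $X$ from $G_1$ to $G_0$ thus preserves $f$ and contradicts
optimality. So $w(G_1)>w(G_0)$ in both pairs. As $56\notin Q_1$, this forces
$w(Q_0)=0$ and $w(Q_1)=1$.

Suppose $w(P_1)=1$, so that $w(P_0)=0$. In both pairs at once, transfer the
interval $12$ from the member that contains it to the other member, with the
same $\varepsilon$. The members of each pair agree on all partners of $12$
except $45$. The sum of $y_{12}y_{45}$ over the four ideals is
$y_{12}(Q_1)+y_{12}(P_1)$, which is $1$ both before and after the change. So
$f$ is preserved while $|s|$ decreases, a contradiction. This proves
(\ref{claim}).

We now contradict (\ref{claim}), using transfers that preserve $f$ and move
only intervals containing $4$. These change no state, so they preserve
optimality and $s$. We have $\ell_{456}(Q_0)=1$. By (\ref{DS}), with $I=456$
and $T=\emptyset,12$, there is an ideal $H$ of positive weight with
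$y_{12}(H)=\eta$ and $\ell_{456}(H)=-1$. Thus $45,56\in H$ and $456\notin H$.
There are three cases.

{\em Case 1: $2345\in H$.} Transfer $X=P_1\cap\{456,3456,23456\}$ from $P_1$ to
$H$. Since $123,567\notin P_1$, the set $X$ consists of all members of $P_1$
that contain $456$, so $P_1\setminus X$ is an ideal. So is $H\cup X$, because
$2345,56\in H$. The ideals $P_1$ and $H$ agree on $12$, so $f$ is preserved.
Now $P_1\setminus X$ may be chosen in place of $P_1$, and it has $w=1$,
contrary to (\ref{claim}).

{\em Case 2: $2345\notin H$, and either $345\notin H$ or $34\in Q_0$.} Transfer
$X=H\cap\{45,345\}$ from $H$ to $Q_0$. The set $X$ consists of all members of
$H$ that contain $45$, and $Q_0\cup X$ is an ideal by the hypothesis of this
case. The ideals $H$ and $Q_0$ agree on $12$, so $f$ is preserved. Now
$Q_0\cup X$ may be chosen in place of $Q_0$, and it has $w=1$, contrary to
(\ref{claim}).

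{\em Case 3: $2345\notin H$, $345\in H$, and $34\notin Q_0$.} Here
$\ell_{345}(Q_0)=1$, so by (\ref{DS}) some ideal $H'$ of positive weight has
$\ell_{345}(H')=-1$. The interval $345$ is maximal in $H$, can be added to
$H'$, and has no partner. Transfer it from $H$ to $H'$. Then Case 2 applies
with $H\setminus\{345\}$ in place of $H$.
\end{proof}

\begin{theorem}
\label{rank8}
$\Eul_{1/2,8}=\Gr_{1,8}\cap DS_{1/2,8}$.
\end{theorem}

\begin{proof}
The right side is a rational polyhedral cone, so it suffices to treat a nonzero
rational vector $f$ in it. The representations described in
Lemma~\ref{exchange} form a nonempty rational polytope. After scaling $f$ we
may therefore take the weights to be integers, and regard them as a multiset
$\Omega$ of ideals. By the equalities of the lemma, $\Omega$ can be partitioned
into rectangular arrays of the following kind. The rows of an array are indexed
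by one of the sets $\{o\}$, $\{a\}$, $\{b\}$, $\{p,q\}$, the columns are also
indexed by one of these sets, and the entry in row $u$ and column $v$ has left
state $u$ and right state $v$.

Construct a diagram with one vertex in each of the levels $0,1,2,6,7,8$. In
level 3 take one vertex for each value of $y_{12}$ occurring in $\Omega$, and
in level 5 one for each value of $y_{67}$ occurring in $\Omega$. Within levels
0 through 3, and within levels 5 through 8, join every two vertices of
consecutive levels by one edge. In level 4 take one vertex for each array. It
receives one edge for each row, from the vertex given by the value of $y_{12}$
in that row. It sends one edge for each column, to the vertex given by the
value of $y_{67}$ in that column. The full paths correspond bijectively to the
members of $\Omega$.

Mark a path from level $i$ to level $j\ge i+2$ if $[i+1,j-1]$ belongs to the
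member of $\Omega$ associated with some full path containing it. The choice of
full path does not matter. Singletons belong to all the ideals. If $i\le3$ and
$j\ge5$, the full path is unique. If $j=4$, the last edge determines the left
state, and if $j=3$, the last vertex determines $y_{12}$. The cases $i=4$ and
$i=5$ are symmetric. So we have a diagram, and its flag vector is $f$.

We check (\ref{euler}) for vertices of levels $i$ and $j$, using
(\ref{dictionary}). It is clear for $j-i=2$. For $(i,j)=(0,4)$ it says that
$\ell_{123}$ sums to zero over the rows of an array, which is true, and
$(i,j)=(4,8)$ is symmetric. In all other cases $i\le3$ and $j\ge5$. The paths
then correspond to the members of $\Omega$, with a prescribed value of $y_{12}$
if $i=3$ and a prescribed value of $y_{67}$ if $j=5$. The sum of
$\ell_{[i+1,j-1]}$ over these members vanishes by (\ref{DS}). So the diagram is
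Eulerian, and Theorem~\ref{realize} applies.
\end{proof}

\section{The cone in ranks above 8}

Equation (\ref{DS}) allows $\ell_I$ to be multiplied only by functions $y_T$.
In an Eulerian diagram it may be multiplied by any function of the part of the
path that precedes the subpath belonging to $I$, for example by $y_{12}y_{23}$.
Lemma~\ref{exchange} shows that in rank 8 this puts no new condition on flag
vectors. In rank 9 it does. (We were led to look for such a condition by an
analogy with Bell inequalities, which separate local from nonsignaling
correlations \cite{PR}.)

\begin{proposition}
\label{rank9}
Every $k$-Eulerian poset of rank $9$ satisfies
\begin{equation}
\label{newineq}
f_{1458}+2k\,(f_{136}+f_{368}-f_{168})
+4k^2(f_{34}-f_{14}-f_{36}-f_{38})\ge0.
\end{equation}
This inequality fails at a point of $\Gr_{2k,9}\cap DS_{k,9}$.
\end{proposition}

\begin{proof}
Applying $\alpha_{2k}$ reduces both statements to $k=1/2$. By
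Proposition~\ref{todiagram}, it is enough to prove the inequality for the flag
vector of an Eulerian diagram, which we represent by the ideals of its full
paths. Since $y_{\{i\}}=1$, the left side of (\ref{newineq}) is $E[\varphi]$,
where
\begin{align*}
\varphi={}&y_{23}y_{67}+y_{45}y_{78}+y_{12}y_{45}-y_{2345}\\
&{}+y_{12}y_{5678}-y_{23}y_{5678}-y_{12}y_{45}y_{78}-y_{12}y_{4567}.
\end{align*}
Put $\psi=\varphi+(1-y_{12})\,y_{23}\,\ell_{678}$. Group the full paths
according to their subpath from level 0 to level 5 and their last vertex. On
each group $(1-y_{12})y_{23}$ is constant, and $\ell_{678}$ sums to zero by
(\ref{euler}) and (\ref{dictionary}). Hence $E[\varphi]=E[\psi]$. Using
$\ell_{678}=1-y_{67}-y_{78}+y_{678}$ and $y_{2345}\le y_{23}$, we find the
following values.
\begin{center}
\begin{tabular}{|c|l|}\hline
$(y_{12},y_{23})$ & $\psi$\\ \hline
$(0,0)$ & $y_{45}y_{78}$\\
$(1,0)$ & $(y_{45}-y_{4567})+y_{5678}$\\
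$(0,1)$ & $(1-y_{45})(1-y_{78})+(y_{45}-y_{2345})+(y_{678}-y_{5678})$\\
$(1,1)$ & $(y_{45}-y_{2345})+(y_{67}-y_{4567})$\\ \hline
\end{tabular}
\end{center}
All four are nonnegative, because $y_I\ge y_J$ for $I\subseteq J$. This proves
(\ref{newineq}).

For the second statement, give weight 1 to each of the seven interval systems
below. The middle column lists the terms $\pm x_T$ of the product
(\ref{product}) for which $T$ is not even.
\begin{center}
\begin{tabular}{|l|l|r|}\hline
$\iv$ & terms with $T$ not even & $\varphi$\\ \hline
$12,\ 23,\ 45,\ 678$ & $x_{123}-x_{12345}-x_{678}+x_{12678}+x_{23678}$ & $0$\\
 & $\quad{}-x_{123678}+x_{45678}-x_{1245678}-x_{2345678}$ & \\
$123,\ 678$ & $-x_{123}-x_{678}+x_{123678}$ & $0$\\
$12,\ 67,\ 78$ & $x_{678}-x_{12678}$ & $-1$\\
$23,\ 45,\ 67,\ 78$ & $x_{678}-x_{23678}-x_{45678}+x_{2345678}$ & $0$\\
$1234,\ 45,\ 67$ & $x_{12345}-x_{1234567}$ & $0$\\
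$23,\ 45,\ 5678$ & $x_{45678}-x_{2345678}$ & $0$\\
$12,\ 234567,\ 45678$ & $-x_{45678}+x_{1234567}+x_{1245678}+x_{2345678}$
 & $0$\\ \hline
\end{tabular}
\end{center}
The middle column adds up to zero, so the vector represented lies in
$\Gr_{1,9}\cap DS_{1/2,9}$. The last column shows that the left side of
(\ref{newineq}) equals $-1$ on it.
\end{proof}

\begin{theorem}
\label{threshold}
Let $n$ and $2k$ be positive integers. Then
$\Eul_{k,n+1}=\Gr_{2k,n+1}\cap DS_{k,n+1}$ if and only if $n+1\le8$.
\end{theorem}

\begin{proof}
As noted in Section~\ref{S_systems}, we may take $k=1/2$. Equality holds in
rank 8 by Theorem~\ref{rank8} and fails in rank 9 by Proposition~\ref{rank9}.
By Lemma~\ref{monotone} it holds in all lower ranks, as was already shown in
\cite{BH1}, and fails in all higher ranks.
\end{proof}

\end{document}
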